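# Dynamic Structural Clustering with One Queue per Vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruan, Gan, Wu and Wirth (SIGMOD 2021) showed how to maintain the $\rho$-approximate edge labels of structural clustering under edge insertions and deletions. Over any $M$ updates to an $n$-vertex graph, their algorithm takes $O(\log^2 n+\log n\cdot\log\frac{M}{\delta^*})$ amortized time per update, uses linear space, and is correct at all times with probability at least $1-\delta^*$. We give a short proof of this theorem through a simpler algorithm. Every vertex keeps its edges in a queue, and every update relabels the next $O(1)$ edges in the queues of its two endpoints. There are no per-edge budgets, no structure for tracking them, and no amortized analysis. The time bound holds in the *worst case*. The extensions to cluster-group-by queries and to cosine similarity follow with one short lemma each.

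**Keywords:** Structural Clustering; Dynamic Graphs; Worst-Case Update Time

## 1 Introduction

*Structural Clustering.* Structural clustering [15] labels an edge *similar* when the neighbourhoods of its endpoints overlap enough. Vertices with many similar edges are *cores*, and clusters grow from the cores along similar edges. The labels determine the clusters in linear time, so the central task on a dynamic graph is to keep the labels up to date.

*The Challenge.* One update at a vertex $u$ may change the similarity of every edge at $u$. With approximate labels, an edge can survive a number of updates proportional to the degrees of its endpoints. Ruan et al. [11] therefore give each edge a budget of updates and relabel it when the budget runs out. The hard part is to find the expired budgets without scanning all the edges at $u$. Their algorithm, *DynELM*, simulates a distributed tracking protocol for every edge and arranges the protocols in heaps. A charging argument then bounds the cost.

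*Our Solution.* There is no need to find the expired edges. Let $u$ cycle through its edges, relabelling $K$ of them at each update that touches $u$, where $K$ is a constant. Every edge then has its turn before a $1/K$ fraction of the neighbourhood of $u$ has changed. Its other endpoint independently gives the same guarantee. So the similarity moves by only $O(1/K)$ between two relabellings.

*Our Contributions.*

- We prove the main theorem of [11] (Theorem 6.1 there) from three lemmas of a few lines each. The only outside tools are Hoeffding's inequality and balanced search trees.
- Our algorithm, *QueueELM*, gives more than that theorem asks. The $t$-th update takes $O(\log n\cdot\log\frac{2t}{\delta^*})$ time and changes $O(1)$ labels, both in the worst case.
- We also prove the two extensions in [11], to cluster-group-by queries and to cosine similarity (Theorems 7.1 and 8.1 there). Cosine similarity no longer needs a case analysis on the ratio of the degrees.

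**Paper Organization.** Sections 2 and 3 give the background and the problem. Sections 4 and 5 prove the three lemmas, and Section 6 deduces the main theorem. Sections 7 and 8 treat the extensions, and Section 9 concludes.

## 2 Preliminaries

### 2.1 Structural Clustering Setup

*Basic Definitions.* Let $G=\langle V,E\rangle$ be a simple undirected graph with $n\ge2$ vertices and $m$ edges. The set $N[u]$ consists of $u$ and its neighbours, and $d[u]=|N[u]|-1$ is the degree of $u$. The Jaccard similarity of an edge $(u,v)$ is

$$\sigma(u,v)=\frac{|N[u]\cap N[v]|}{|N[u]\cup N[v]|}.$$

*Clusters.* An *edge labelling* marks each edge as similar or dissimilar. Given an integer $\mu\ge1$, a vertex is *core* if it has at least $\mu$ similar edges. A *sim-core edge* is a similar edge between two core vertices. The core vertices and sim-core edges form the graph $G_{core}$. A *cluster* is a connected component of $G_{core}$ together with all vertices joined to it by a similar edge.

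Given the labels, all clusters can be listed in $O(n+m)$ time: count the similar edges at each vertex, search $G_{core}$, and scan the similar edges at each component.

### 2.2 Related Work

Structural clustering is due to Xu et al. [15]. Ruan et al. [11] adapted the $\rho$-approximate notion of Gan and Tao [6] to it. Three ideas used below come from [11]: estimating similarities from fresh samples, letting a label outlive a degree-proportional number of updates (*update affordability*), and spreading the failure probability over a convergent series. The reduction to dynamic connectivity in Section 7 is also theirs.

Zhang and Wang [16] use bottom-$k$ sketches, with an expected update bound that assumes random updates. The simplest earlier solution we know for arbitrary updates is VD-STAR, by Zhao et al. [17]. It keeps the per-edge budgets, but tracks them with buckets, using sorted linked lists and hash tables. Its update time is $O(\log n)$, amortized and in expectation. Both works also accept the clustering parameters at query time, which is outside the scope of [11] and of this paper.

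Serving neighbours a few at a time, in round-robin order, is an established device in dynamic graph algorithms. It has been used to pass on degree information in matching [2, 7] and edge orientation [4], and to schedule resampling in sparsifiers [1]. For correlation clustering, Braverman et al. [3] recompute around a vertex once its updates reach a constant fraction of its degree, which is an amortized relative of our schedule. Sampling from the lower-degree endpoint of an edge is standard in triangle counting [12]. What this paper adds is the observation that the round-robin schedule replaces the budgets and their tracking altogether, and the short analysis that results.

### 2.3 The $\rho$-Approximate Notion

Fix $\epsilon\in(0,1]$ and $\rho\in(0,1)$. As in [11], the parameters $\epsilon$, $\rho$ and $\mu$ are constants. (The sample size in [11] also requires $\rho>0$.)

**Definition 2.1.** A labelling is *valid* if every edge with $\sigma(u,v)\ge(1+\rho)\epsilon$ is labelled similar and every edge with $\sigma(u,v)<(1-\rho)\epsilon$ is labelled dissimilar.

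Labelling more edges as similar preserves all core vertices and sim-core edges, so each old cluster lies inside a new one. Validity therefore gives the *sandwich guarantee* of [11]. Each exact cluster for threshold $(1+\rho)\epsilon$ lies in a cluster of the valid labelling, and each of the latter lies in an exact cluster for threshold $(1-\rho)\epsilon$.

## 3 Problem Formulation & Rationale

The graph starts with no edges and receives updates numbered $t=1,2,\dots$. Each update inserts or deletes one edge, and *touches* the two endpoints of that edge. The number of updates is not known in advance. A failure probability $\delta^*\in(0,1)$ is given. As in [11], arithmetic operations and drawing a uniform random index take constant time.

**Definition 3.1 (Basic Problem).** Maintain a labelling that is valid after every update.

**Definition 3.2 (Cluster-Group-By Query).** Given $Q\subseteq V$, output $C\cap Q$ as a separate group for each cluster $C$ that meets $Q$.

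*The Rationale.* A stored label has two sources of error: it was computed from a sample, and the graph has changed since. Each source perturbs the sizes of the intersection and the union by an $O(1/K)$ fraction of the larger neighbourhood. One inequality handles both. For $P,P'\ge0$ and $R,R'>0$,

$$\left|\frac PR-\frac{P'}{R'}\right|=\frac{\left|(P-P')+\frac{P'}{R'}(R'-R)\right|}{R}\le\frac{|P-P'|+\frac{P'}{R'}\,|R-R'|}{R}.\tag{1}$$

We use the parameters

$$K=\left\lceil\frac{6}{\rho\epsilon}\right\rceil,\qquad L_t=\left\lceil K^2\ln\frac{2Kt}{\delta^*}\right\rceil .$$

## 4 Estimating Jaccard Similarity

*The Procedure Relabel.* Suppose that $\mathit{Relabel}(e)$ is called during update $t$. Name the endpoints $u,v$ of $e$ so that $x=|N[u]|\le y=|N[v]|$.

- Draw $L_t$ fresh, independent, uniform samples from $N[u]$. Let $\tilde a$ be $x$ times the fraction of them that lie in $N[v]$.
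- Set $\tilde b=x+y-\tilde a$ and $\tilde\sigma=\tilde a/\tilde b$. Label $e$ similar if and only if $\tilde\sigma\ge\epsilon$.

Here $\tilde a$ estimates $a=|N[u]\cap N[v]|$, and $\tilde b$ estimates $b=|N[u]\cup N[v]|=x+y-a$. Since $\tilde a\le x$, we always have $\tilde b\ge y$. The call is *accurate* if $|\tilde a-a|\le x/K$.

**Lemma 4.1.** *Conditioned on everything before it, a call during update $t$ is inaccurate with probability at most $\delta^*/(2K^2t^2)$.*

*Proof.* Hoeffding's inequality [8] states that the mean of $L$ independent $[0,1]$-valued variables differs from its expectation by more than $\lambda$ with probability at most $2e^{-2L\lambda^2}$. The fraction $\tilde a/x$ is such a mean, with expectation $a/x$. Taking $\lambda=1/K$ bounds the probability by

$$2e^{-2L_t/K^2}\le2\left(\frac{\delta^*}{2Kt}\right)^2\le\frac{\delta^*}{2K^2t^2}.\qquad\square$$

## 5 Maintaining the Edge Labelling

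### 5.1 Rotating the Queues

Each vertex $u$ keeps its incident edges in a queue, $\mathit{Queue}(u)$. An inserted edge joins the back of both its queues and is labelled by $\mathit{Relabel}$. A deleted edge leaves both its queues.

To *rotate* $u$ is to move the front edge of $\mathit{Queue}(u)$ to the back and call $\mathit{Relabel}$ on it. No other queue changes, and rotating an empty queue does nothing. After an update has modified the graph, each of the two vertices it touches is rotated $K$ times.

**Lemma 5.1.** *Let $e$ be an edge at $u$ after update $t$. Suppose that the last call to $\mathit{Relabel}(e)$ was during update $s$, when $u$ had degree $d$. Then fewer than $d/K$ of the updates $s+1,\dots,t$ touch $u$.*

*Proof.* Since update $s$, the edge $e$ has been neither reinserted nor moved to the back, because both actions relabel it. Hence no edge has overtaken $e$ in $\mathit{Queue}(u)$, and every rotation of $u$ has removed one edge from in front of $e$. Fewer than $d$ edges were in front of $e$ after update $s$. So there have been fewer than $d$ rotations of $u$, and each update touching $u$ performs $K$ of them. $\square$

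### 5.2 The Error of an Old Estimate

**Lemma 5.2.** *Let $e=(u,v)$ be an edge after some update. If the last call to $\mathit{Relabel}(e)$ was accurate, then its estimate $\tilde\sigma$ is within $6/K$ of the current $\sigma(u,v)$.*

*Proof.* Let $x\le y$ and $a,b,\tilde a,\tilde b$ be the values at that call. Let $a'$ and $b'$ be the current sizes of the intersection and the union.

Accuracy gives $|\tilde b-b|=|\tilde a-a|\le y/K$. By Lemma 5.1, the sets $N[u]$ and $N[v]$ have since undergone fewer than $(x+y)/K\le2y/K$ single-element changes in total. Each such change alters the sizes of the intersection and the union by at most one. Thus

$$|\tilde a-a'|\le\frac{3y}{K},\qquad|\tilde b-b'|\le\frac{3y}{K}.\tag{2}$$

As $a'/b'\le1$ and $\tilde b\ge y$, inequality (1) gives $|\tilde a/\tilde b-a'/b'|\le6/K$. $\square$

## 6 The QueueELM Algorithm

In summary, *QueueELM* processes an update of the edge $(u,w)$ as follows.

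- **Step 1.** Update $N[u]$, $N[w]$ and the two queues. If the update is an insertion, call $\mathit{Relabel}$ on $(u,w)$.
- **Step 2.** Rotate each of $u$ and $w$ exactly $K$ times.
- **Step 3.** Return the list $\mathcal F$ of label changes, in order. Inserting or deleting a similar edge counts as a change.

### 6.1 Theoretical Analysis

**Theorem 6.1.** *For every update sequence, even an infinite one chosen in response to the algorithm's outputs, QueueELM has the following guarantees:*

- *update $t$ takes $O(\log n\cdot\log\frac{2t}{\delta^*})$ time in the worst case, and $|\mathcal F|\le2K+1$;*
- *the space is $O(n+m)$ at all times;*
- *with probability at least $1-\delta^*$, the labelling is valid after every update, so a correct $\rho$-approximate clustering can always be retrieved in $O(n+m)$ time.*

*In particular, every update in a sequence of $M$ updates costs $O(\log^2n+\log n\cdot\log\frac{M}{\delta^*})$, and $M$ need not be known.*

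*Proof.* Store each $N[u]$ in a balanced search tree with subtree sizes. Insertion, deletion, membership and selection by rank, and hence uniform sampling, take $O(\log n)$ worst-case time [5]. Store each queue as a doubly linked list. The two tree nodes of an edge point to one record, which holds its label and its two list nodes.

**Bullet 1: Update Cost.** Update $t$ makes at most $2K+1$ calls to $\mathit{Relabel}$, each costing $O(L_t\log n)$. The remaining work is $O(K+\log n)$. Since $K$ is constant, the time bound follows. Step 1 adds at most one entry to $\mathcal F$, and Step 2 adds at most $2K$.

**Bullet 2: Space.** Each vertex and each edge occupies $O(1)$ words. Samples are counted as they are drawn and are not stored.

**Bullet 3: Correctness.** By Lemma 4.1 and the union bound, the probability that any call is ever inaccurate is at most

$$\sum_{t\ge1}(2K+1)\cdot\frac{\delta^*}{2K^2t^2}\le\frac{3\delta^*}{K}\le\delta^*.$$

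Suppose that all calls are accurate. By Lemma 5.2, after every update, the last estimate of every edge satisfies $|\tilde\sigma-\sigma(u,v)|\le6/K\le\rho\epsilon$. So $\sigma(u,v)\ge(1+\rho)\epsilon$ forces $\tilde\sigma\ge\epsilon$, and $\sigma(u,v)<(1-\rho)\epsilon$ forces $\tilde\sigma<\epsilon$. The labelling is valid. $\square$

**Remark.** Each tree can be replaced by a resizable array and a hash table of positions in that array. Update $t$ then takes $O(\log\frac{2t}{\delta^*})$ expected amortized time. When $M/\delta^*$ is polynomial in $n$, this is the $O(\log n)$ bound of [17] for maintaining the labels.

## 7 The Algorithm for Cluster-Group-By Queries

**Theorem 7.1.** *QueueELM can be extended to answer every cluster-group-by query $Q$ in $O(|Q|\log n)$ time. The amortized cost over $M$ updates is $O(\log^2n+\log n\cdot\log\frac{M}{\delta^*})$, and the space and correctness guarantees of Theorem 6.1 still hold.*

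We use the same dynamic connectivity structure as [11].

**Fact 1** ([9, 13]; see also [14, Section 3]). *There is a deterministic $O(n+m)$-space structure for an initially edgeless graph on $n$ vertices with the following operations. It inserts or deletes an edge in $O(\log^2n)$ amortized time. It returns an identifier $\mathit{ccid}(u)$ of the current component of $u$ in $O(\log n)$ worst-case time.*

For each vertex $u$, keep the set $S(u)$ of its similar neighbours in a balanced tree, together with its size. Keep the sim-core edges in the structure of Fact 1, on vertex set $V$. Apply the changes in $\mathcal F$ one at a time.

**Lemma 7.2.** *One label change alters the sim-core status of at most $2\mu-1$ edges, and these can be found in $O(\log n)$ time.*

*Proof.* A change at $(u,v)$ affects only $S(u)$ and $S(v)$. Another edge can change status only if it is similar and meets an endpoint, $u$ or $v$, whose core status changes. Such an endpoint has exactly $\mu-1$ similar edges besides $(u,v)$. It suffices to inspect these edges and $(u,v)$ itself. $\square$

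**Proof of Theorem 7.1.** Since $|\mathcal F|\le2K+1$, Lemma 7.2 shows that each update causes $O(1)$ operations on the connectivity structure. This adds $O(\log^2n)$ amortized time and $O(n+m)$ space, and uses no randomness.

To answer a query, form the pair $(\mathit{ccid}(u),u)$ for each core $u\in Q$. For each non-core $u\in Q$, form $(\mathit{ccid}(v),u)$ for every core $v\in S(u)$; here $|S(u)|<\mu$. These pairs, at most $\mu|Q|$ in number, record exactly which clusters contain each vertex of $Q$. Sort them, discard duplicates, and group them by identifier. The total time is $O(|Q|\log n)$. $\square$

**Remark.** Updates may also create or remove isolated vertices, since *QueueELM* never uses $n$. For Fact 1, apply global rebuilding [10]: when $n+m=z$, build the structure with $z$ spare isolated vertices, and rebuild it after $\lceil z/2\rceil$ updates. In between, $n+m=\Theta(z)$ and $\log z=O(\log n)$, so all bounds are preserved.

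## 8 Extension to Cosine Similarity

In the notation of Section 4, the cosine similarity of an edge is $\sigma_c(u,v)=a/\sqrt R$. The definition in [15] has $R=xy$, while the formula displayed in [11] has $R=d[u]\,d[v]=(x-1)(y-1)$. We cover both.

**Theorem 8.1.** *Theorems 6.1 and 7.1 hold under cosine similarity, for either choice of $R$.*

The algorithm changes in two places. We set $K=\lceil48/(\rho\epsilon^2)\rceil$, and $\mathit{Relabel}$ uses the estimate $\tilde\sigma_c=\tilde a/\sqrt R$. Lemmas 4.1 and 5.1 do not involve the similarity measure, so only Lemma 5.2 needs a replacement.

**Lemma 8.2.** *Let $e=(u,v)$ be an edge after some update. If the last call to $\mathit{Relabel}(e)$ was accurate, then $|\tilde\sigma_c^2-\sigma_c(u,v)^2|\le48/K$.*

*Proof.* Unprimed symbols refer to that call, and primed symbols to the current graph. Both neighbourhoods contain $u$ and $v$, so $x,y\ge2$ and $R\ge xy/4$. In the same way $R'\ge x'y'/4$, and so $a'^2/R'\le4$.

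By Lemma 5.1, each of the two factors of $R$ has changed by less than a $1/K$ fraction of itself. Hence $|R-R'|\le\big((1+1/K)^2-1\big)R\le3R/K$. The same lemma gives $a'\le x'\le2x$. Together with $\tilde a\le x$ and the first bound in (2), this yields

$$|\tilde a^2-a'^2|=|\tilde a-a'|\,(\tilde a+a')\le\frac{3y}{K}\cdot3x\le\frac{36R}{K}.$$

Inequality (1), with $P=\tilde a^2$ and $P'=a'^2$, bounds the error by $(36+4\cdot3)/K=48/K$. $\square$

**Proof of Theorem 8.1.** The arguments for time, space, queries and the accuracy of all calls are unchanged. When all calls are accurate, Lemma 8.2 gives $|\tilde\sigma_c^2-\sigma_c^2|\le\rho\epsilon^2$ for every edge.

- If $\sigma_c\ge(1+\rho)\epsilon$, then $\sigma_c^2\ge(1+\rho)\epsilon^2$, so $\tilde\sigma_c\ge\epsilon$.
- If $\sigma_c<(1-\rho)\epsilon$, then $\sigma_c^2<(1-\rho)\epsilon^2$, so $\tilde\sigma_c<\epsilon$.

The labelling is therefore valid. $\square$

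## 9 Conclusion

Relabelling a constant number of edges per update, in queue order, achieves the time, space and correctness guarantees of Ruan et al. under both Jaccard and cosine similarity. The labels are maintained in worst-case time. The only amortization left is in the connectivity structure used for cluster-group-by queries.
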